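# A short proof of the front asymptotics for the Burgers–FKPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Henderson and Ryzhik proved that steep, rapidly decaying solutions of $u_t+\beta uu_x=u_{xx}+u-u^2$ converge to the minimal traveling wave. The front is delayed by $\frac32\log t$ if $\beta<2$ and by $\frac12\log t$ if $\beta=2$, and the convergence is exponential if $\beta>2$. We give a short, self-contained proof. For $\beta\le2$, we show that the delay of the front is monotone and that its derivative controls the distance to the wave. Karamata's Tauberian theorem then extracts the delay from an exact Laplace transform identity. For $\beta>2$, one explicit supersolution suffices. The proof also gives formulas for the constant shifts and the exact decay conditions on the initial data.

## 1. Introduction

### 1.1 The theorem

Let $\beta\in\mathbb R$ and consider
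$$u_t+\beta uu_x=u_{xx}+u-u^2,\qquad u(0,\cdot)=u_0. \tag{1}$$
Put $\lambda=\beta/2$. The minimal wave speed is $c=2$ for $\beta\le 2$ and $c=\lambda+1/\lambda$ for $\beta\ge2$. Let $\phi$ be the corresponding wave, the strictly decreasing solution of
$$\phi''+(c-\beta\phi)\phi'+\phi-\phi^2=0,\qquad \phi(-\infty)=1,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=0$$
(see [Mu, §13.4]). For $\beta\ge2$ it is $\phi(x)=1/(1+e^{\lambda x})$. For every $\beta$, linearizing at the two equilibria shows that $1-\phi$ decays exponentially at $-\infty$ and that
$$\phi(x)\le C_\kappa e^{-\kappa x}\qquad\text{for each }\kappa\in(0,1). \tag{2}$$

A nonincreasing function $u_0$ with $u_0(-\infty)=1$ and $u_0(+\infty)=0$ is called **steep** if
$$\text{there are no $s\in\mathbb R$ and $x<y$ with }\ u_0(x)<\phi(x+s)\ \text{ and }\ u_0(y)>\phi(y+s). \tag{3}$$
Equivalently, $u_0(x)=\phi(x+g(x))$ with $g:\mathbb R\to[-\infty,\infty]$ nondecreasing. The step function $\mathbf 1_{x\le0}$ is steep.

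**Theorem.** *Let $u_0$ be steep. For $\beta\le 2$, consider the statement*
$$\sup_{x\in\mathbb R}\big|u(t,\,x+2t-\gamma\log t+x_\infty)-\phi(x)\big|\to0\qquad(t\to\infty). \tag{4}$$

**(a)** *If $\beta<2$ and $\int_0^\infty xe^xu_0\,dx<\infty$, then (4) holds with $\gamma=\frac32$ and*
$$e^{x_\infty}=\frac{D}{\sqrt\pi\,(2-\beta)\int_{\mathbb R} e^x\phi^2\,dx},\qquad D=\lim_{t\to\infty}\int_{\mathbb R} xe^xu(t,x+2t)\,dx\in(0,\infty).$$

**(b)** *If $\beta=2$ and $\int_{\mathbb R} e^xu_0\,dx<\infty$, then (4) holds with $\gamma=\frac12$ and*
$$e^{x_\infty}=\frac1{\sqrt\pi}\int_{\mathbb R} e^xu_0\,dx .$$

**(c)** *If $\beta>2$, put $r=2/\beta$ and define $x_\infty$ by $\int_{\mathbb R} e^{rx}\phi(x-x_\infty)\,dx=\int_{\mathbb R} e^{rx}u_0\,dx$. Then there is $K=K(\beta,u_0)$ such that*
$$\sup_{x\in\mathbb R}|u(t,x)-\phi(x-ct-x_\infty)|\le Ke^{-\omega t},\qquad \omega=\frac{c^2-4}{4}.$$

**(d)** *The integral conditions in (a) and (b) are necessary. If the relevant integral diverges, then $u(t,x+2t-\gamma\log t)\to1$ for every $x$.*

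This contains the main theorem of An, Henderson and Ryzhik [AHR1]. They call one $C^1$ profile steeper than another if its slope is larger in absolute value at each level, and they extend the notion by $L^1$ approximation. For such a pair, the difference between the first profile and any translate of the second cannot change sign from $-$ to $+$. This property survives the approximation, so all their data satisfy (3).

One hypothesis needs a comment. The text of [AHR1] announces rapidly decaying data, and the proofs are written for the step function, but the displayed theorem in the arXiv version has no decay condition. For $\beta\le2$ one is needed. For example, $\phi(x+\arctan x)$ is strictly steeper than $\phi$, yet its solution stays above $\phi(x-2t+\pi/2)$ and has no logarithmic delay. By (d), our theorem covers every steep datum for which the conclusion of [AHR1] is true.

### 1.2 Previous work

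For $\beta=0$, convergence in shape goes back to Kolmogorov, Petrovskii and Piskunov [KPP]. The $\frac32\log t$ delay, with the integral condition in (a) and without steepness, is due to Bramson [Br]. Hamel, Nolen, Roquejoffre and Ryzhik [HNRR] gave a short PDE proof with $O(1)$ precision, and Nolen, Roquejoffre and Ryzhik [NRR] gave one with $o(1)$ precision.

To my knowledge, [AHR1] is the only earlier proof of the convergence statements for all $\beta$. It runs as follows.

- For $\beta<2$, it combines a weighted Hopf–Cole transform with the self-similar barriers of [NRR], and then matches the diffusive region to the wave.
- For $\beta=2$, it also needs a relative entropy inequality, a Nash inequality with time-dependent weights, and an $L^2$-to-$L^\infty$ bootstrap.
- For $\beta>2$, it uses the barriers of Rothe [Ro] and the spectral stability theory of Sattinger [Sa].

The same authors extended the method to other nonlinearities in [AHR2]. In [AHR3] they obtained convergence rates for reaction–diffusion equations, where the exponent $(c^2-4)/4$ also appears. Giletti [Gi] studied the logarithmic delays by gluing sub- and supersolutions. Most recently, Patterson [Pa] treated a class containing (1) with $0\le\beta\le2$. He proved convergence in shape at rate $O(1/t)$ and located the front up to $O(1)$.

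Our identity (15) is due to Berestycki, Brunet and Derrida [BBD] for $\beta=0$, following [BD]. Its Burgers–FKPP version is in [AHR1, §8]. In [BBD] and [AHR1] it is used formally, under an assumed rate of convergence to the wave, to predict terms of the front position. For a related free boundary problem, Derrida [De] computed the analogue of the constant in (b) from such an identity. Berestycki, Penington and Tough [BPT] proved the identity and the front asymptotics rigorously in the free boundary setting.

### 1.3 What is new

The main contribution is the proof. We define the delay $\mu(t)$ of the front by an integral instead of a level set, and observe that
$$\mu'(t)\ \ge\ \|u(t,\cdot+ct-\mu(t))-\phi\|_{L^2}^2 .$$
This inequality supplies the monotonicity that a Tauberian theorem requires. It also bounds the error made in replacing the solution by the wave in the Laplace identity, so no convergence rate has to be assumed. Finally, it yields convergence to the wave once $\mu$ is known. None of the machinery in the three items above is needed, and Bramson's theorem for steep data is reproved along the way.

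The formulas for $x_\infty$, the value of $\omega$, and the sharp conditions on $u_0$ are not in [AHR1].

### 1.4 Tools

Besides the facts about $\phi$ stated above, we use two things.

**Basic parabolic theory** (see [Li]). For measurable $0\le u_0\le1$, equation (1) has a unique bounded solution, smooth for $t>0$, which attains its datum in $L^1_{\rm loc}$. Its derivatives are bounded for $t\ge\tau>0$. Almost everywhere convergence of data implies pointwise convergence of solutions for $t>0$. We also use the comparison principle, the strong maximum principle, and the interior gradient estimate for linear equations with bounded drift.

**Karamata's theorem** [Fe, §XIII.5, Theorem 4], in the following special case. If $F:[0,\infty)\to[0,\infty)$ is nonincreasing and $0<m<\infty$, then
$$\lim_{\varepsilon\downarrow0}\ \varepsilon\int_0^\infty e^{-\varepsilon^2t}F(t)\,dt=m\quad\Longrightarrow\quad F(t)\sim\frac m{\sqrt{\pi t}}\quad(t\to\infty). \tag{K}$$

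Constants $C$ may depend on $\beta$ and $u_0$, but not on $t$, $x$ or $\varepsilon$. Integrals without limits are over $\mathbb R$ in the space variable.

## 2. The delay of the front

This section applies to every $\beta$ and every steep $u_0$. The function $v(t,x)=u(t,x+ct)$ solves
$$v_t=v_{xx}+cv_x-\lambda(v^2)_x+v-v^2 , \tag{5}$$
and $0<v<1$ for $t>0$. Translates of $\phi$ are steady states of (5). The first lemma is the classical Sturm argument [KPP, An].

**Lemma 1.** *For every $T>0$, the function $v(T,\cdot)$ is steep.*

*Proof.* It suffices to prove (3) for $v(T,\cdot)$. Since $0<v<1$, this gives $v(T,x)=\phi(x+g(T,x))$ with $g(T,\cdot)$ finite and nondecreasing, and hence also monotonicity and the limits at $\pm\infty$. Property (3) passes to pointwise limits. By truncating and mollifying the function $g$ associated with $u_0$, we may therefore assume that $u_0$ is continuous.

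Fix $s$. The bounded function $h=v-\phi(\cdot+s)$ solves a linear parabolic equation with bounded coefficients. Every connected component of $\{h\neq0\}$ in $[0,T]\times\mathbb R$ meets $\{t=0\}$. Otherwise $h$ would vanish on the parabolic boundary of that component, and so inside it, by the maximum principle.

Suppose $h(T,x)<0<h(T,y)$ with $x<y$. Join these two points to $\{t=0\}$ by paths in $\{h<0\}$ and $\{h>0\}$. The paths are disjoint and cross the strip, so their endpoints are in the same order. This contradicts (3) for $u_0$. ∎

It follows that for each $T$ there is $R$ such that, for $0\le t\le T$,
$$v(t,x)\le\phi(x-R)\quad (x\ge R),\qquad v(t,x)\ge\phi(x+R)\quad(x\le-R). \tag{6}$$
Indeed, take a continuity point $x_1$ of $u_0$ with $u_0(x_1)<1$. Then $\max_{[0,T]}v(\cdot,x_1)<1$, so $g(t,x)\ge g(t,x_1)\ge-R$ for $x\ge x_1$ and $R$ large. The other bound is symmetric.

We can therefore define the **delay** and the **centered profile**
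$$\mu(t)=\int\big(\phi(x)-v(t,x)\big)\,dx,\qquad U(t,y)=v(t,y-\mu(t)).$$
Translating a front to the right by $\mu$ adds $\mu$ to its integral, so $\int(U-\phi)\,dy=0$.

**Lemma 2.** *For all $t>0$ and $y\in\mathbb R$,*
$$\int(U-\phi)^2\,dy\ \le\ \mu'(t)\ \le\ \int\phi(1-\phi)\,dy, \tag{7}$$
$$U(t,y)\le\int_{y-1}^\infty\phi,\qquad 1-U(t,y)\le\int_{-\infty}^{y+1}(1-\phi). \tag{8}$$

*Proof.* Subtract (5) from the equation for $\phi$ and integrate in space. The derivative terms contribute nothing: insert a cutoff, move the derivatives onto it, and remove it using (6). We get
$$\mu'=\int\phi(1-\phi)-\int U(1-U)=\int(U^2-\phi^2).$$
The first equality gives the upper bound in (7).

Since $U$ is steep and $\int(U-\phi)=0$, there is $y_0$ with $U\ge\phi$ to the left of $y_0$ and $U\le\phi$ to the right. Hence $(U-\phi)(\phi-\phi(y_0))\ge0$ everywhere, and
$$\mu'=\int(U-\phi)^2+2\int(U-\phi)\big(\phi-\phi(y_0)\big)\ \ge\ \int(U-\phi)^2 .$$

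The same sign pattern gives $\int_z^\infty(U-\phi)\le0\le\int_{-\infty}^z(U-\phi)$ for every $z$. As $U$ is decreasing, $U(t,y)\le\int_{y-1}^\infty U\le\int_{y-1}^\infty\phi$. The second bound in (8) is symmetric. ∎

## 3. The Laplace identity for $\beta\le2$

In Sections 3–6 we have $\beta\le2$ and $c=2$. Put
$$b(t)=e^{-\mu(t)} .$$
By (7), $b$ is nonincreasing. By (2) and (8),
$$U(t,y)\le C_\kappa e^{-\kappa y},\qquad v(t,x)\le C_\kappa\, b(t)^\kappa e^{-\kappa x}\qquad(0<\kappa<1). \tag{9}$$
The next lemma reduces (a) and (b) to finding the asymptotics of $b$.

**Lemma 3.** *If $t^\gamma b(t)\to\ell\in(0,\infty)$, then (4) holds with $e^{x_\infty}=\ell$.*

*Proof.* We have $\mu(t)=\gamma\log t-\log\ell+o(1)$, so it suffices to show that $U(t,\cdot)\to\phi$ uniformly. Since $\mu'$ is bounded, $U-\phi$ is uniformly Lipschitz in $(t,y)$ for $t\ge1$. If $|U-\phi|=d$ at $(t,y)$, then $|U-\phi|\ge d/2$ on $[t,t+d/C]\times[y,y+d/C]$. By (7),
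$$d^4\le C\int_t^{t+1}\!\!\int(U-\phi)^2\le C\big(\mu(t+1)-\mu(t)\big)\to0.\qquad∎$$

The Laplace identity will involve the quantities
$$a_\varepsilon(t)=\int e^{(1-\varepsilon)x}v^2\,dx=b(t)^{1-\varepsilon}\int e^{(1-\varepsilon)y}U^2\,dy,\qquad a=a_0,\qquad A=\int e^y\phi^2\,dy .$$
We first compare them with $b$.

**Lemma 4.** *For $t>0$, $0<\varepsilon\le\frac14$ and $\delta>0$,*
$$C^{-1}b\le a\le Cb, \tag{10}$$
$$|a-Ab|\le\delta b+C_\delta|b'|, \tag{11}$$
$$a_\varepsilon+\int|x|e^{x}v^2\,dx+\frac{|a_\varepsilon-a|}{\varepsilon}\le C(1+|\mu|)\,b^{1-\varepsilon}, \tag{12}$$
$$|a_\varepsilon-a|\le C\varepsilon\log(1/\varepsilon)\,(a+\varepsilon^2). \tag{13}$$

*Proof.* By (9) with $\kappa=\frac34$ and by $U\le1$, we have $e^{(1-\theta)y}U^2\le Ce^{-|y|/2}$ for $0\le\theta\le\frac14$. By (8), $U\ge\frac12$ for $y\le-C$. These two facts give (10).

Next, $a/b-A=\int e^y(U^2-\phi^2)\,dy$. The region $|y|>R$ contributes at most $\delta/2$ if $R=R(\delta)$ is large. By Cauchy–Schwarz and (7), the rest is at most $C_R\sqrt{\mu'}\le\delta/2+C_\delta\mu'$. Multiplying by $b$ gives (11).

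For $0\le\theta\le\varepsilon$, the substitution $x=y-\mu$ and the bound $b\le b(0)$ give
$$\int(1+|x|)\,e^{(1-\theta)x}v^2\,dx\le C(1+|\mu|)\,b^{1-\varepsilon}.$$
The left side bounds $a_\theta+|\partial_\theta a_\theta|$, so (12) follows.

For (13), by (10) and (12) it suffices to show
$$(1+|\mu|)\,b^{1-\varepsilon}\le C\log(1/\varepsilon)\,(b+\varepsilon^2).$$
If $b\ge\varepsilon^2$, this holds because $b^{-\varepsilon}\le\varepsilon^{-2\varepsilon}\le C$ and $\mu(0)\le\mu\le2\log(1/\varepsilon)$. If $b<\varepsilon^2$, the left side is at most its value at $b=\varepsilon^2$, because $(1+\mu)e^{-(1-\varepsilon)\mu}$ decreases for $\mu\ge1$. ∎

Now put
$$p=e^xv,\qquad q=e^xv^2,\qquad k=1-\lambda\ge0 .$$
Equation (5) becomes $p_t=p_{xx}-\lambda q_x-kq$. For compactly supported $\psi$ with Lipschitz derivative, this gives
$$\frac d{dt}\int\psi p=\int\psi''p+\int(\lambda\psi'-k\psi)\,q . \tag{14}$$
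Fix $0<\varepsilon\le\frac14$. By (9) and $v\le 1$, the function $e^{-\varepsilon x}p$ decays exponentially as $x\to\pm\infty$, uniformly in $t$. So (14) extends to $\psi=e^{-\varepsilon x}$, and $M_\varepsilon(t)=\int e^{-\varepsilon x}p$ is a bounded solution of
$$M_\varepsilon'=\varepsilon^2M_\varepsilon-(k+\lambda\varepsilon)\,a_\varepsilon .$$
Here $k+\lambda\varepsilon=1-\lambda(1-\varepsilon)>0$. Multiplying by $e^{-\varepsilon^2t}$ and integrating gives the Berestycki–Brunet–Derrida identity
$$M_\varepsilon(0)=\int e^{(1-\varepsilon)x}u_0\,dx=(k+\lambda\varepsilon)\int_0^\infty e^{-\varepsilon^2t}a_\varepsilon(t)\,dt . \tag{15}$$
Let $I(\varepsilon)=\int_0^\infty e^{-\varepsilon^2t}a(t)\,dt$, which is finite by (10). By (13) and (15),
$$\Big|\frac{M_\varepsilon(0)}{k+\lambda\varepsilon}-I(\varepsilon)\Big|\le C\varepsilon\log(1/\varepsilon)\,\big(I(\varepsilon)+1\big). \tag{16}$$
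We write $M=\int e^xu_0\,dx$. The transition at $\beta=2$ comes from the vanishing of $k$ in (16).

## 4. Proof of (b)

Here $k=0$, $\lambda=1$ and $A=\int e^y(1+e^y)^{-2}dy=1$. Since $M_\varepsilon(0)\to M$, estimate (16) gives $\varepsilon I(\varepsilon)\to M$.

Let $J(\varepsilon)=\int_0^\infty e^{-\varepsilon^2t}b\,dt$. Since $\int_0^\infty|b'|\,dt\le b(0)$, estimate (11) gives
$$|I(\varepsilon)-J(\varepsilon)|\le\delta J(\varepsilon)+C_\delta\, b(0)$$
for every $\delta>0$. Hence $\varepsilon J(\varepsilon)\to M$. By (K), $b(t)\sim M/\sqrt{\pi t}$, and Lemma 3 concludes the proof. ∎

## 5. Proof of (a)

Now $k>0$, and both $M$ and $N=\int xe^xu_0\,dx$ are finite. By dominated convergence,
$$M_\varepsilon(0)=M-\varepsilon N+o(\varepsilon). \tag{17}$$

**Step 1: a rough bound on $b$.** By (16) and (17), $I(\varepsilon)$ stays bounded as $\varepsilon\to0$, and $kI(\varepsilon)=M+O(\varepsilon\log(1/\varepsilon))$. Therefore
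$$k\int_0^\infty a\,dt=M,\qquad \int_0^\infty(1-e^{-\varepsilon^2t})\,a\,dt\le C\varepsilon\log(1/\varepsilon).$$
Take $\varepsilon=T^{-1/2}$ and keep only $t\in[T/2,T]$, where $a(t)\ge b(T)/C$. This gives
$$b(T)\le CT^{-3/2}\log T\qquad\text{for large }T.$$
Since $0.7\cdot\frac32>1$, it follows that
$$(1+|\mu|)\,b^{3/4}\le Cb^{0.7}\in L^1(0,\infty). \tag{18}$$

**Step 2: the term of order $\varepsilon$.** By (15),
$$\frac{M_\varepsilon(0)-kI(\varepsilon)}{\varepsilon}=\int_0^\infty e^{-\varepsilon^2t}\Big(\lambda a_\varepsilon+k\,\frac{a_\varepsilon-a}{\varepsilon}\Big)dt .$$
By (12) and (18), dominated convergence applies. The right side tends to the absolutely convergent integral $\int_0^\infty\!\int(\lambda-kx)\,q\,dx\,dt$. Using (17) and $M=k\int_0^\infty a\,dt$, we obtain
$$\lim_{\varepsilon\downarrow0}\frac k\varepsilon\int_0^\infty(1-e^{-\varepsilon^2t})\,a\,dt=D,\qquad\text{where}\quad D:=N+\int_0^\infty\!\!\int(\lambda-kx)\,q\,dx\,dt . \tag{19}$$

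**Step 3: $D$ is the limit in the theorem, and it is positive.** From $M_\varepsilon(t)\le e^{\varepsilon^2t}M_\varepsilon(0)$ and Fatou's lemma, $\int p(t,x)\,dx\le M$.

Consequently the time-integrated form of (14) holds for every $\psi$ that is nonnegative on $(0,\infty)$ and has a bounded Lipschitz derivative. To see this, apply it to $\psi(x)\chi(x/n)$, where $\chi$ is a smooth cutoff, equal to $1$ near $0$ and nonincreasing in $|x|$. The terms containing derivatives of $\chi$ are at most $\frac Cn\int\big(p+(1+|x|)q\big)\le C/n$. The other terms converge by monotone or dominated convergence.

The choice $\psi=x$ shows that $\int xp\,dx\to D$. By (9), $\int_{-\infty}^0|x|p\,dx\le Cb^{3/4}\to0$. Hence also
$$D=\lim_{t\to\infty}\int_0^\infty xp(t,x)\,dx .$$

Next, by (9) there is $K_0$ with $v\le K_0e^{-3x/4}$ for all $t$. For $L>0$, define
$$\psi(x)=0\quad(x\le L),\qquad \psi(L+s)=s-2+2e^{-s/2}\quad(s\ge0).$$
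At $x=L+s$ with $s>0$, we have $0\le\psi\le s$, $\ 0\le\psi'\le1$ and $\psi''=\frac12e^{-s/2}$. Thus
$$\psi''+(\lambda\psi'-k\psi)\,v\ \ge\ \tfrac12e^{-s/2}-K_0e^{-3L/4}\,(|\lambda|+ks)\,e^{-3s/4}\ \ge\ 0$$
once $L$ is large, depending only on $\beta$ and $K_0$. Since $q=vp$, identity (14) shows that $\int\psi p$ is nondecreasing in time. As $\psi\le\max(x,0)$, we conclude that
$$D\ge\int\psi(x)\,p(t,x)\,dx\qquad\text{for all }t\ge0 . \tag{20}$$
Taking $t=1$ gives $D>0$.

**Step 4: the Tauberian step.** Integration by parts and Step 1 give
$$\int_0^\infty(1-e^{-\varepsilon^2t})\,|b'|\,dt=\varepsilon^2\int_0^\infty e^{-\varepsilon^2t}b\,dt\le C\varepsilon^2 .$$
So (11), with $\delta$ arbitrary, allows us to replace $a$ by $Ab$ in (19). With $B(t)=\int_t^\infty b$, Fubini's theorem then gives
$$\varepsilon\int_0^\infty e^{-\varepsilon^2t}B\,dt=\frac1\varepsilon\int_0^\infty(1-e^{-\varepsilon^2t})\,b\,dt\ \longrightarrow\ \frac D{kA}.$$
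By (K), $B(t)\sim2\ell\,t^{-1/2}$, where $\ell=D/(2\sqrt\pi\,kA)$. Since $b$ is nonincreasing, for $0<\delta<1$ we have
$$\frac{B(t)-B(t+\delta t)}{\delta t}\le b(t)\le\frac{B(t-\delta t)-B(t)}{\delta t}.$$
Multiply by $t^{3/2}$, let $t\to\infty$, and then let $\delta\to0$. This gives $t^{3/2}b(t)\to\ell$. Since $2k=2-\beta$, Lemma 3 proves (a). ∎

## 6. Proof of (d)

The datum $u_0^R=u_0\mathbf 1_{x\le R}$ is steep and satisfies the integral condition. Its solution obeys $v^R\le v$, so $b^R\le b$. By Sections 4 and 5,
$$\liminf_{t\to\infty}t^\gamma b(t)\ \ge\ \ell^R:=\lim_{t\to\infty}t^\gamma b^R(t).$$

We claim that $\ell^R\to\infty$ as $R\to\infty$. For $\beta=2$ this is clear, since $\ell^R=\pi^{-1/2}\int_{-\infty}^Re^xu_0$. For $\beta<2$, note that (9) required no integral condition. Hence $v^R\le v\le K_0e^{-3x/4}$ with $K_0$ independent of $R$, and (20) holds for all $R$ with the same $\psi$. At $t=0$ it gives $D^R\ge\int_{-\infty}^R\psi e^xu_0\to\infty$, which proves the claim.

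Therefore $t^\gamma b(t)\to\infty$. By (8),
$$u(t,x+2t-\gamma\log t)=U\big(t,\,x-\log(t^\gamma b(t))\big)\to1.\qquad∎$$

## 7. Proof of (c)

Now $\lambda>1$, $r=1/\lambda$, $c=\lambda+r$ and $\phi'=-\lambda\phi(1-\phi)$. Put $\sigma=(\lambda-r)/2>0$, so that $\omega=\sigma^2$. Equation (5) is the conservation law
$$(e^{rx}v)_t=\big(e^{rx}[v_x+\lambda v(1-v)]\big)_x . \tag{21}$$
By (6), $|v-\phi|\le C_Te^{-\lambda|x|}$ for $t\le T$. Hence $\int e^{rx}v\,dx$ is finite, and testing (21) against cutoffs shows that it is constant. After a translation we may assume $x_\infty=0$. Then $h=v-\phi$ satisfies $\int e^{rx}h\,dx=0$ for all $t$.

As in the classical stability theory of viscous shocks [IO], we pass to the primitive
$$P(t,x)=\int_{-\infty}^xe^{ry}h(t,y)\,dy=-\int_x^\infty e^{ry}h(t,y)\,dy .$$
It is continuous, and bounded on bounded time intervals. By Lemma 1, $h(t,\cdot)$ can change sign only from $+$ to $-$, so $P\ge0$.

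Integrating (21) gives $P_t=e^{rx}[h_x+\lambda(1-2\phi-h)h]$. Since $P_x=e^{rx}h$ and $P_{xx}=e^{rx}(h_x+rh)$, this reads
$$P_t-P_{xx}-2(\sigma-\lambda\phi)P_x=-\lambda hP_x=-\lambda e^{rx}h^2\le0 . \tag{22}$$

Let $\Psi=e^{-\sigma x}(1-\phi)$. Then $\Psi'=(\lambda\phi-\sigma)\Psi$, and
$$\Psi''+2(\sigma-\lambda\phi)\Psi'=-\big[(\lambda\phi-\sigma)^2+\lambda^2\phi(1-\phi)\big]\Psi=-(\sigma^2+\phi)\Psi\le-\omega\Psi .$$
So $e^{-\omega t}\Psi$ is a bounded supersolution for the linear operator on the left of (22).

At $t=0$ we have $P\le Ce^{-2\sigma x}$ for $x\ge0$ and $P\le Ce^{(\lambda+r)x}$ for $x\le0$. On these half-lines, $\Psi\ge\frac12e^{-\sigma x}$ and $\Psi\ge\frac12e^{(\lambda-\sigma)x}$ respectively. Thus $P(0,\cdot)\le C\Psi$, and the maximum principle gives
$$0\le P(t,x)\le Ce^{-\omega t}\Psi(x).$$

By the first equality in (22), $P$ solves a heat equation with bounded drift. Also $\Psi'/\Psi$ is bounded. For $t\ge1$, the interior gradient estimate therefore gives
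$$|P_x(t,x)|\le C\sup_{[t-1,t]\times[x-1,x+1]}|P|\le Ce^{-\omega t}\Psi(x).$$
Since $r+\sigma=c/2\in(0,\lambda)$ and $1-\phi\le\min(1,e^{\lambda x})$,
$$|h(t,x)|=e^{-rx}|P_x(t,x)|\le Ce^{-\omega t}\,e^{-cx/2}\big(1-\phi(x)\big)\le Ce^{-\omega t}.$$
For $t\le1$ we use $|h|\le1$. This proves (c) and completes the proof of the theorem. ∎
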